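\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\title{Alternating higher groups and the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tKO}{\widetilde{KO}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{abstract}
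We restrict the extensions String, Fivebrane, \dots\ in the Whitehead tower of the orthogonal group to the finite higher groups lying over the alternating group $A_n$. We compute the odd part of the order of the restriction for every $n$ and in every degree $4k$. We compute the whole order for $k=1$ and for $n\geq 8\nu_2(k)+64$. This extends a theorem of Epa and Ganter from degree four to all degrees $4k$, and corrects it for $n=4,5$.
\end{abstract}
\maketitle

\section{Introduction}
Write $X\langle d\rangle$ for the $(d-1)$-connected cover of a space $X$. The Whitehead tower of $BO$ describes a sequence of central extensions of higher groups,
$$
  SO\longleftarrow Spin\longleftarrow String\longleftarrow Fivebrane\longleftarrow\cdots,
$$
see \cite{SSS}. The steps with infinite center are classified by generators
$$
  \iota_k\,\in\, H^{4k}(BO\langle 4k\rangle;\bbZ),\qquad k\geq1.
$$
Epa and Ganter \cite{EG} restrict the first of these steps to the spin double cover $\widetilde A_n$ of the alternating group and relate the result to the stable 3-stem. Their Theorem 1.1 asserts that this restriction has order $24$ for all $n\geq4$. Here we treat all the classes $\iota_k$.

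For $n\geq4$, let
$$
  X_n\,=\,\prod_p\,(BS_n)^\wedge_p
$$
be the product of the $p$-completions of the classifying space of the symmetric group. Let $Y_n^d$ be the homotopy pull-back of $X_n\langle d\rangle$ along $BS_n\to X_n$. These spaces classify finite higher groups, which we call the {\em alternating higher groups}. Their tower begins
$$
  Y_n^1=BS_n\,\longleftarrow\, Y_n^2=BA_n\,\longleftarrow\, Y_n^3=B\widetilde A_n\,\longleftarrow\, Y_n^4\,\longleftarrow\,\cdots,
$$
and the alternating 2-group of \cite{EG} is obtained from $Y_n^4$ by changing the center along $\pi_3(X_n)\to\pi_3(\bbS^0)$. The permutation representation $\varrho_n$ gives a map $X_n\to BO$, and hence canonical maps
$$
  Y_n^{4k-1}\longrightarrow X_n\langle 4k-1\rangle\longrightarrow BO\langle 4k\rangle .
$$
We let $o(n,k)$ be the order of the pull-back of $\iota_k$ to $Y_n^{4k-1}$. Thus $o(n,1)$ is the order of the restriction of $String(n)$ to $\widetilde A_n$. We shall see that $o(n,k)$ is also the number of values taken by the Adams $e$-invariant on the image of $\pi_{4k-1}(X_n)$ in $\pi_{4k-1}(\bbS^0)$.

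Let $m_k=24,\,240,\,504,\,480,\dots$ be the denominator of $B_{2k}/4k$, which is the order of the image of $J$ in degree $4k-1$. Write $\nu_p$ for the $p$-adic valuation, and set
$$
  b_p(n)\,=\,\min\,\{\,j-1-\nu_p(j)\mid j\in\bbZ,\ j>n/p\,\}.
$$

\begin{Thm}\label{thm:main}
Let $n\geq4$ and $k\geq1$. Then $o(n,k)$ divides $m_k$, and the following hold.
\begin{enumerate}
\item For every odd prime $p$,
$$
  \nu_p(o(n,k))\,=\,\min\{\nu_p(m_k),\,b_p(n)\}.
$$
\item The order $o(n,1)$ is $12$ for $n=4,5$, and it is $24$ for $n\geq6$.
\item For $k\geq2$,
$$
  \min\{\nu_2(m_k),\,\lfloor n/8\rfloor-5\}\,\leq\,\nu_2(o(n,k))\,\leq\, b_2(n)+1 .
$$
\end{enumerate}
\end{Thm}

For instance, the factors $3^2,3^3,\dots,3^7$ of $m_k$, when present, first appear in $o(n,k)$ at $n=9,9,12,18,18,27$. These numbers do not depend on $k$. By comparison, the classical homological stability theorem gives $o(n,k)=m_k$ for $n\geq 8k-2$.

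\begin{Cor}\label{cor:main}
Let $N(k)$ be the largest product $pj$, where $p$ is an odd prime and $j\geq1$ satisfies $j-\nu_p(j)\leq\nu_p(m_k)$. The odd parts of $o(n,k)$ and $m_k$ agree if and only if $n\geq N(k)$. For $n\geq 8\nu_2(k)+64$, we have
$$
  o(n,k)\,=\,\gcd\Big(m_k,\ \prod_p p^{\,b_p(n)}\Big),
$$
and this equals $m_k$ if and only if $n\geq N(k)$.
\end{Cor}

Part (2) of the theorem disagrees with \cite[Thm.~1.1]{EG} for $n=4,5$; the reason is given in Remark \ref{rem:error}. The other half of that theorem, on finite subgroups $G$ of the three sphere, is not affected, and the order $|G|$ found there is the largest possible.

The groups $\pi_3(BA_n^+)$ were studied by Hausmann \cite{Hau}, and \cite{CL} surveys the homotopy theory of completed classifying spaces. Our problem is an analogue, for finite coverings, of the stable geometric dimension problem for vector bundles over projective spaces \cite{DGM,BDM}. The main step is Theorem \ref{thm:compress}, which bounds the number of sheets needed for the $p^i$-fold sum of the standard $p$-sheeted covering over each skeleton of $(BS_p)^\wedge_p$.

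At the prime two our answer is incomplete. For $k\geq2$ and $n<8\nu_2(k)+64$ we only obtain the bounds in (3). They show that the least $n$ supporting a factor $2^a$ of $m_k$ grows linearly in $a$, but they do not determine it.

\section{Towers and $e$-invariants}\label{sec:towers}
Let $G$ be a finite group. The map $BG\to BG^\wedge_p$ is an isomorphism in mod $p$ homology. The homotopy groups of $BG^\wedge_p$ are finite $p$-groups, and its fundamental group is the largest $p$-quotient of $G$ \cite[VII.4]{BK}. So $BS_n\to X_n$ is an integral homology isomorphism, and $\pi_1(X_n)=\bbZ/2$. By the Gysin sequence, the universal cover of $(BS_n)_2^\wedge$ is $(BA_n)^\wedge_2$. Schur's computation of the multipliers now gives $\pi_2(X_n)=\bbZ/2$ and identifies $Y_n^2$ and $Y_n^3$ as in the introduction.

Nakaoka \cite{Nak} showed that, with any trivial coefficients, $H_i(S_n)\to H_i(S_{n+1})$ is injective for all $i$ and bijective for $2i\leq n$. The Barratt--Priddy--Quillen map $BS_\infty\to Q_0\bbS^0$ is a homology isomorphism \cite{BP}, and it induces maps $X_n\to Q_0\bbS^0$.

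\begin{Lem}\label{lem:stability}
The map $X_n\to Q_0\bbS^0$ is $\lfloor n/2\rfloor$-connected.
\end{Lem}
\begin{proof}
The relative homology vanishes up to degree $n/2$. At odd primes both spaces are simply connected, and the Hurewicz theorem applies. At the prime two the map is an isomorphism on $\pi_1=\bbZ/2$. The Gysin sequence gives the same vanishing range for the relative mod $2$ homology of the universal covers, and we conclude as before.
\end{proof}

Let $X$ be a pointed space with trivial reduced rational homology. The Bockstein identifies $\tKO{}^0(X)$ with $\tKO{}^{-1}(X;\bbQ/\bbZ)$. For $x\in\tKO{}^0(X)$ and a stable map $\gamma\colon\bbS^{4k-1}\to X$, we may therefore set
$$
  e_\bbR(x,\gamma)\,=\,\gamma^*x\,\in\,\tKO{}^{-1}(\bbS^{4k-1};\bbQ/\bbZ)\,=\,\bbQ/\bbZ .
$$
This pairing is biadditive and natural. Complex $K$-theory gives a pairing $e_\bbC$ in the same way. We use the same letter for a real class and its complexification. Then $e_\bbC=e_\bbR$ for even $k$, and $e_\bbC=2e_\bbR$ for odd $k$. On the Moore space $\bbS^{4k-1}\cup_Ne^{4k}$, pairing with the bottom cell embeds $\tK^0=\bbZ/N$ in $\bbQ/\bbZ$.

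If $x$ is the unit map $Q_0\bbS^0\to BO$, then $e_\bbR(x,-)$ is the real $e$-invariant of Adams; see \cite[Sec.~5.2]{EG}. Its image is cyclic of order $m_k$ \cite{AdIV}. By \cite[Sec.~2]{AdII}, we have $\nu_2(m_k)=\nu_2(k)+3$, while for odd $p$
$$
  \nu_p(m_k)\,=\,\begin{cases}\nu_p(k)+1&\text{if $p-1$ divides $2k$,}\\ 0&\text{otherwise.}\end{cases}
$$
The unit map pulls back to the class
$$
  x\,=\,\varrho_n-n\,\in\,\tKO{}^0(BS_n)\,=\,\tKO{}^0(X_n).
$$

\begin{Prop}\label{prop:e}
The image of $e_\bbR(x,-)\colon\pi_{4k-1}(X_n)\to\bbQ/\bbZ$ has order $o(n,k)$. In particular, $o(n,k)$ divides both $o(n+1,k)$ and $m_k$.
\end{Prop}
\begin{proof}
Put $d=4k-1$. The Bockstein commutes with the maps of spectra $KO\leftarrow ko\langle4k\rangle\to\Sigma^{4k}H\bbZ$. So, up to sign, $\iota_k$ pulls back to the element $e_\bbR(x,-)$ of
$$
  H^{4k}(X_n\langle d\rangle;\bbZ)\,\cong\, H^d(X_n\langle d\rangle;\bbQ/\bbZ)\,\cong\, Hom(\pi_d(X_n),\bbQ/\bbZ).
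$$
It remains to see that $Y_n^d\to X_n\langle d\rangle$ is injective in $p$-local cohomology for every $p$. The space $Y_n^d$ is the fibre of $BS_n\to P\times P'$, where $P$ and $P'$ are the $p$-part and the prime to $p$ part of the $(d-1)$st Postnikov section of $X_n$. Let $Y$ be the fibre of $BS_n\to P$. The finite $p$-group $\pi_1(P)$ acts nilpotently on $H_*(Y;\bbF_p)$. By the fibre lemma \cite[II.5.1]{BK}, the map $Y\to (BS_n)^\wedge_p\langle d\rangle$ is a $p$-completion. It is a $p$-local cohomology isomorphism, since $Y$ has finite homotopy groups. Finally, $Y_n^d\to Y$ has fibre $\Omega P'$. It is the composite of a map with $\bbZ_{(p)}$-acyclic fibres and a covering of degree prime to $p$, so it is injective in $p$-local cohomology.
\end{proof}

\section{The string covers}\label{sec:string}
In the first degree, the order can be read off from two of the platonic groups. We use the classical fact that, for a finite subgroup $G\subset\bbS^3$ with tautological representation $U$, the group $H^4(G;\bbZ)$ is cyclic of order $|G|$ and generated by $c=-c_2(U)$; see \cite[Sec.~4]{EG}. The calculation below is similar to one made by Johnson-Freyd and Treumann \cite{JFT} with a binary dihedral subgroup of $\widetilde A_6$.

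\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $Spin(4)=\bbS^3\times\bbS^3$ act on $\bbH$ by $v\mapsto g_1vg_2^{-1}$. The weights are $\pm t_1\pm t_2$. So $\iota_1=\frac12p_1$ restricts to $t_1^2+t_2^2$, the sum of the classes $c$ of the two factors.

The group $\widetilde A_4$ is the binary tetrahedral group, embedded diagonally in $Spin(4)$. Its string class is $2c\in\bbZ/24$, which has order $12$. The order $o(5,1)$ divides $24$, and $\widetilde A_4$ has index $5$ in $\widetilde A_5$. By transfer, $o(5,1)=12$.

Now embed $S_4$ in $A_6$ by letting odd permutations exchange the last two letters. Then $\varrho_6$ restricts to $\bbR^2\oplus(\sgn\otimes\,\bbH)$, where the binary octahedral group $2O$ acts on $\bbH$ by conjugation. So the preimage of $S_4$ in $\widetilde A_6$ is $2O$, embedded in $Spin(4)$ by $g\mapsto(\sgn(g)g,g)$. The elements of $2O$ with sign $1$ satisfy $g^5=g^{\pm1}$. The others either have order $4$ and trace $0$, or satisfy $g^5=-g$. Hence $\sgn\otimes\, U=\psi^5U$, and the string class is
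$$
  25c+c\,\in\,H^4(2O;\bbZ)\,=\,\bbZ/48 .
$$
It has order $24$. Proposition \ref{prop:e} gives $o(n,1)=24$ for all $n\geq6$.
\end{proof}

\begin{Rem}\label{rem:error}
The proof of \cite[Lem.~5.9]{EG} takes the inclusion of $Spin(3)$ in $Spin$ to be an isomorphism on $H_3$. It is multiplication by two, and this is the factor in the class $2c$ above.
\end{Rem}

\section{Exterior powers}\label{sec:upper}
The upper bounds in Theorem \ref{thm:main} come from relations in the complex representation ring $R(S_n)$. Fix $\gamma\in\pi_{4k-1}(X_n)$, and for $V\in R(S_n)$ put
$$
  E(V)\,=\,e_\bbC(V-\dim V,\gamma).
$$

\begin{Lem}\label{lem:derivation}
If $y,y'\in R(S_n)$ have dimension zero, then $E(yy')=0$, and
$$E(\lambda^ly)=(-1)^{l-1}l^{2k-1}E(y)\qquad\text{for }l\geq1.$$
\end{Lem}
\begin{proof}
Since $\gamma$ has finite order, it extends to a map $g\colon\bbS^{4k-1}\cup_Ne^{4k}\to X_n$, and $E$ factors through $g^*$. The reduced $K$-theory of the Moore space is a quotient of $\tK^0(\bbS^{4k})$, where products vanish and $\lambda^l$ is multiplication by $(-1)^{l-1}l^{2k-1}$.
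\end{proof}

\begin{Prop}\label{prop:upper}
Let $p$ be any prime. Suppose that $\epsilon=e_\bbC(x,\gamma)$ is killed by $p^a$, where $a\leq\nu_p(m_k)$ and $a\leq2k-1$. Then $\epsilon$ is killed by $p^{b_p(n)}$.
\end{Prop}
\begin{proof}
By the assumptions on $a$, the element $l^{2k-1}\epsilon$ is zero if $p$ divides $l$, and equals $l^{-1}\epsilon$ otherwise. For the series $\lambda_{-z}(x)=\sum_l(-z)^l\lambda^l(x)$, the lemma therefore gives
\begin{equation}\label{eq:log}
  E(\lambda_{-z}(x))\,=\,-\sum_{p\nmid l}\frac{z^l}{l}\,\epsilon\,=\,\Big(\log(1-z)-\frac1p\log(1-z^p)\Big)\,\epsilon .
\end{equation}
Solving for one power of $T$ at a time, we find integers $c_{rs}$, almost all zero for each fixed $r$, with
$$
  1+(1+u+\dots+u^{p-1})\,T\,=\prod_{r\geq1,\ s\geq0}(1-u^sT^r)^{c_{rs}}
$$
in $\bbZ[u][\![T]\!]$. Let $\zeta$ be a primitive $p$th root of unity. Substituting $(\zeta^l,T^l)$ for $(u,T)$ yields
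$$
  \phi_l\,:=\,\prod_{r,s}\big(1-(\zeta^sT^r)^l\big)^{c_{rs}}\,=\,\begin{cases}1+pT^l&\text{if $p$ divides $l$,}\\ 1&\text{otherwise.}\end{cases}
$$
Consider the series
$$
  \Phi\,=\,\prod_{r,s}\lambda_{-\zeta^sT^r}(x)^{c_{rs}}\,\in\,\big(R(S_n)\otimes\bbZ[\zeta]\big)[\![T]\!].
$$
On a permutation with $n_l$ cycles of length $l$, the character of $\lambda_{-z}(x)$ takes the value $(1-z)^{-n}\prod_l(1-z^l)^{n_l}$. So the character of $\Phi$ takes the value $\prod_{p\mid l}(1+pT^l)^{n_l}$. It follows that $\Phi$ is a polynomial in $T$ of degree at most $n$.

Extend $E$ linearly over $\bbZ[\zeta]$ and apply it to coefficients. By the lemma, it takes products of series of dimension one to sums. From \eqref{eq:log} we get
$$
  E(\Phi)\,=\,\Big(\log\phi_1-\frac1p\log\phi_p\Big)\,\epsilon\,=\,\sum_{j\geq1}(-1)^j\,\frac{p^{j-1}}{j}\,\epsilon\,T^{pj}.
$$
The coefficients with $pj>n$ must vanish, and this is the claim.
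\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main} (1) and (3)]
Let $\gamma$ be $p$-primary. For odd $p$, take $a=\nu_p(m_k)$. If $a\geq1$, then $2k\geq(p-1)p^{a-1}\geq a+1$, so the proposition applies. For $p=2$ and $k\geq2$, the element $2e_\bbR(x,\gamma)$ equals $e_\bbC(x,\gamma)$ or $e_\bbC(x,2\gamma)$, according to the parity of $k$. It is killed by $2^a$ with $a=\nu_2(k)+2\leq2k-1$, and hence by $2^{b_2(n)}$. Now use Proposition \ref{prop:e}.
\end{proof}

\section{The odd primes}\label{sec:odd}
In this section $p$ is odd, $q=2p-2$, and
$$
  M_j\,=\,(BS_{pj})^\wedge_p .
$$
The homology of $M_j$ injects into that of $(Q_0\bbS^0)^\wedge_p$, so $M_j$ is $(2p-4)$-connected. We choose CW-models in which the stabilization maps are inclusions of subcomplexes
$$
  *=M_0\subset M_1\subset M_2\subset\dots\subset M=\bigcup_jM_j .
$$
The classes $x\in\tK^0(M_j)$ are compatible with these inclusions. For $\bj\in\bbN^p$, we write $|\bj|=j_1+\dots+j_p$.

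\subsection{A filtered block sum}
Call a map $M^p\to M$ {\em filtered} if it sends each product $M_{j_1}\times\dots\times M_{j_p}$ into $M_{|\bj|}$. Block sum commutes with stabilization only up to conjugation, so the following requires proof.

\begin{Lem}\label{lem:mu}
There is a filtered map $\mu\colon M^p\to M$ whose restrictions $\prod_lM_{j_l}\to M_{|\bj|}$ are homotopic to the block sums. For every permutation $\pi$ of the factors, $\mu\circ\pi$ is homotopic to $\mu$ through filtered maps.
\end{Lem}
\begin{proof}
Completion preserves finite products, so block sum makes $\mathbf M=\coprod_jM_j$ an $E_\infty$-monoid over $\bbN$. Form the symmetric monoidal $\infty$-category
$$
  \mathcal C\,=\,B\mathbf M\times_{B\bbN}(\bbN,\leq).
$$
Here $B$ denotes the category with one object, and $i\leq j$ is sent to $j-i$. The objects of $\mathcal C$ are the natural numbers, and $\mathcal C(i,j)=M_{j-i}$ for $i\leq j$. The functor $h=\mathcal C(0,-)$ is lax symmetric monoidal, with the block sums as structure maps. As $(\bbN,\leq)$ is free on the arrows $j\to j+1$, the base point of $M_1$ defines a functor $s\colon(\bbN,\leq)\to\mathcal C$. The composite $hs$ is the sequence $M_0\to M_1\to\cdots$.

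Consider the two functors $(\bbN,\leq)^p\to\mathcal C$ given by
$$
  F(\bj)=s(j_1)\otimes\dots\otimes s(j_p)\qquad\text{and}\qquad F'(\bj)=s(|\bj|).
$$
We claim that the space of natural transformations $F\to F'$ is non-empty and connected. It is the homotopy limit of the spaces $\mathcal C(F(\bi),F'(\bj))=M_{|\bj|-|\bi|}$ over the boxes $[\bi,\bj]$, ordered by inclusion. We may restrict to boxes with all sides of length at most one, because those contained in a given box form a contractible poset. These small boxes are the cells of the cubical complex $[0,\infty)^p$. A point of the limit is thus built by choosing, for each $r$-cube, a map to $M_r$ with boundary values prescribed by the choices on its faces.

The obstructions to existence lie in $\pi_{r-1}(M_r)$, and the obstructions to a homotopy between two choices lie in $\pi_r(M_r)$, with $r\leq p$. All these groups vanish, except for $\pi_3(M_3)$ when $p=3$. In that case we may change the homotopy over any square by an element of $\pi_3(M_2)$. The map $\pi_3(M_2)\to\pi_3(M_3)$ is onto, by the theorems of Hurewicz and Nakaoka. We go through the 3-cubes in order of increasing first coordinate, and remove each obstruction by a change over the face where that coordinate is largest. This proves the claim.

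Choose $\theta\colon F\to F'$, and let $\mu$ be the natural transformation
$$
  \prod_lhs(j_l)\longrightarrow hF(\bj)\xrightarrow{\ h\theta\ }hF'(\bj).
$$
The first arrow is equivariant for permutations. The second is invariant up to homotopy, by connectedness, and its components are homotopic to identities, since $M_0=*$. Finally, the diagram of subcomplexes $\bj\mapsto\prod_lM_{j_l}$ is projectively cofibrant, as each cell has a unique least index. So $\mu$ and the homotopies can be represented by strictly natural, that is, filtered maps.
\end{proof}

\subsection{Multiples of the standard covering}
The reduced integral homology of $M_1$ is $\bbZ/p$ in the degrees $qt-1$, $t\geq1$, and zero otherwise. Write $P^m=\bbS^{m-1}\cup_pe^m$. A homology decomposition \cite[4.H]{Hat} gives a complex $B\simeq M_1$ with
$$
  B=\bigcup_tB_t,\qquad B_0=*,\qquad B_t=B_{t-1}\cup CP^{qt-1}.
$$
So $B_t$ is the $qt$-skeleton, and $B_t/B_{t-1}=P^{qt}$. For $i,t\geq0$, put
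$$
  w_i(t)\,=\,\max\Big\{\,j\ \Big|\ 0\leq j\leq p^i,\ \ j+\nu_p\binom{p^i}{j}\leq t\,\Big\}.
$$
Recall that $\nu_p\binom{p^i}j=i-\nu_p(j)$ for $1\leq j\leq p^i$. In particular, $w_i(t)=0$ for $t\leq i$.

\begin{Thm}\label{thm:compress}
For each $i\geq0$ there is a map $f_i\colon B\to M_{p^i}$ such that $f_i^*x=p^ix$ and
$$
  f_i(B_t)\,\subseteq\, M_{w_i(t)}\qquad\text{for all }t.
$$
\end{Thm}

Each $f_{i+1}$ will be a deformation of the sum of $p$ copies of $f_i$. The idea of studying $p$th powers through the divisibility of binomial coefficients goes back to Barratt \cite{Bar}. We need two lemmas. The first is standard obstruction theory, and holds for CW-spectra as well as for pointed CW-complexes.

\begin{Lem}\label{lem:deform}
Let $U=\bigcup U_t$, where $U_0=*$ and $U_t=U_{t-1}\cup CA_t$, and let $V=\bigcup V_t$ be an increasing union. Suppose that $g\colon U\to V$ sends each $U_t$ into $V_{t+1}$, and that the resulting maps of pairs $(CA_t,A_t)\to(V_{t+1},V_t)$ are null-homotopic. Then $g$ is homotopic to a map sending each $U_t$ into $V_t$.
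\end{Lem}
\begin{proof}
Assume that the homotopy has been constructed on $U_{t-1}$ and takes values in $V_t$ there. Extend it over $U_t$ with values in $V_{t+1}$. This does not change the class of $(CA_t,A_t)\to(V_{t+1},V_t)$. So a further deformation inside $V_{t+1}$, constant on $U_{t-1}$, moves $U_t$ into $V_t$.
\end{proof}

Fix $i$, and abbreviate $w=w_i$ and $w'=w_{i+1}$. For $\bt\in\bbN^p$, put $w(\bt)=\sum_lw(t_l)$. Call $\bt$ {\em critical} if $w(\bt)>w'(|\bt|)$.

\begin{Lem}\label{lem:weights}
We always have $w(\bt)\leq w'(|\bt|+1)$. A critical tuple is not constant, and all but at most one of its entries lie in $\{0,p^i\}$.
\end{Lem}
\begin{proof}
Let $j_l=w(t_l)$ and $j=\sum_l j_l$, and put $c_l=\nu_p\binom{p^i}{j_l}$ and $c=\nu_p\binom{p^{i+1}}{j}$. Each $j_l$ is divisible by $p^{i-c_l}$. Hence $c\leq1+\max_l c_l$, and
$$
  j+c\,\leq\, 1+\sum_l(j_l+c_l)\,\leq\,1+|\bt| .
$$
This proves the first statement. If $\bt$ is critical, both inequalities are equalities. Then $t_l=j_l+c_l$ for all $l$, at most one $c_l$ is non-zero, and $c>0$. Now $c_l=0$ means that $j_l\in\{0,p^i\}$. If $\bt$ were constant, all $c_l$ would vanish, giving $j\in\{0,p^{i+1}\}$ and $c=0$.
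\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
Let $f_0$ be the equivalence $B\simeq M_1$, and assume that $f_i$ has been constructed. It factors through a map $f$ on $Z=B/B_i$. Let $Z_t$ be the image of $B_t$ in $Z$. From now on, all tuples $\bt$ have entries that are zero or greater than $i$. Put
$$
  Z_\bt=\prod_lZ_{t_l}\qquad\text{and}\qquad D_t=\bigcup_{|\bt|\leq t}Z_\bt\,\subset\, Z^p .
$$
The cells of $D_t$ outside $D_{t-1}$ have dimension between $qt-r$ and $qt$, where $r=\min\{p,t\}$. Since $q>p$, it follows that $D_t$ is the $qt$-skeleton of $Z^p$. Let $\Delta\colon B\to Z^p$ be a cellular approximation of the diagonal, and set
$$
  G=\mu\circ(f\times\dots\times f)\qquad\text{and}\qquad g=G\circ\Delta .
$$
Then $g^*x=p^{i+1}x$. We have $G(Z_\bt)\subseteq M_{w(\bt)}$, so $G(D_t)\subseteq M_{w'(t+1)}$ by Lemma \ref{lem:weights}. The same inclusions hold throughout the homotopies $G\circ\pi\simeq G$ provided by Lemma \ref{lem:mu}.

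Fix $t\geq1$, and write
$$
  \Pi(U,V)\,=\,[(CP^{qt-1},P^{qt-1}),(U,V)]
$$
for the relative mod $p$ homotopy group in degree $qt$. As $p$ is odd, this is an $\bbF_p$-vector space \cite{Nei}; for $qt=4$ we only use it with $V=*$. Let $\delta\in\Pi(D_t,D_{t-1})$ be the restriction of $\Delta$ to the $t$th cone of $B$. By Lemma \ref{lem:deform}, it suffices to show that
\begin{equation}\label{eq:obstruction}
  G_*\delta\,=\,0\qquad\text{in}\quad\Pi(M_{w'(t+1)},M_{w'(t)}).
\end{equation}

We begin with homology. The mod $p$ cellular differentials of $Z^p$ vanish. Therefore
$$
  H\,=\,H_{qt}(D_t,D_{t-1};\bbF_p)\,=\,H_{qt}(Z^p;\bbF_p)
$$
has as a basis the top cells $[\bt]$ of the $Z_\bt$ with $|\bt|=t$. Permutations of the factors permute this basis without signs. They fix the Hurewicz image $\sum a_\bt[\bt]$ of $\delta$, because it comes from the diagonal.

Suppose we know that $G_*$ factors through a linear map $\overline G$ on $H$, which is invariant under permutations and kills $[\bt]$ whenever $\bt$ is not critical. Critical tuples are not constant, so the cyclic group of order $p$ acts freely on them. Each orbit contributes $p$ equal terms to $\sum a_\bt\overline G[\bt]$, and \eqref{eq:obstruction} follows. We now establish this factorization, leaving the case $p=3$, $i=0$, $t\geq2$ to the end.

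Outside that case, we have $q(i+1)\geq r+3$. The pair $(D_t,D_{t-1})$ is $(qt-r-1)$-connected, and $D_{t-1}$ is $(q(i+1)-2)$-connected. By homotopy excision \cite[Prop.~4.28]{Hat}, collapsing $D_{t-1}$ induces an isomorphism on relative homotopy groups up to degree $qt$, and hence on $\Pi$. For $|\bt|=t$, the same applies to the pair $(Z_\bt,\partial Z_\bt)$, where $\partial Z_\bt=Z_\bt\cap D_{t-1}$. The quotients are
$$
  D_t/D_{t-1}=\bigvee_{|\bt|=t}P_\bt,\qquad P_\bt=Z_\bt/\partial Z_\bt=\bigwedge_{t_l>0}P^{qt_l}.
$$
Since $qt\geq4r\geq2r+2$, degree $qt$ is in the stable range for these spaces. We obtain
$$
  \Pi(D_t,D_{t-1})\,=\bigoplus_{|\bt|=t}\Pi(Z_\bt,\partial Z_\bt),\qquad
  \Pi(Z_\bt,\partial Z_\bt)\,\cong\,\pi^s_{qt}(P_\bt;\bbZ/p).
$$
If $\bt$ is not critical, then $G(Z_\bt)\subseteq M_{w'(t)}$, so $G_*$ kills the corresponding summand.

Stably, $P_\bt$ is a wedge of mod $p$ Moore spaces, so each summand maps onto $\bbF_p[\bt]\subseteq H$. The first positive degree in which the sphere spectrum has mod $p$ homotopy is $2p-3$. By the Atiyah--Hirzebruch spectral sequence, the summand therefore maps injectively to $H$, unless $p=3$ and all three entries of $\bt$ are positive. In that situation, the kernel consists of composites with the class
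$$
  \beta\,\in\,\pi_{qt-3}(Z_\bt,\partial Z_\bt)\,=\,H_{qt-3}(Z_\bt,\partial Z_\bt)
$$
of the lowest cell $e^{qt_1-1}\times e^{qt_2-1}\times e^{qt_3-1}$. If such a $\bt$ is critical, two of its entries equal $p^i$. The transposition of these two factors preserves $Z_\bt$. It exchanges two cells of odd dimension, so it sends $\beta$ to $-\beta$. Thus $G_*\beta=-G_*\beta$ in the $3$-group $\pi_{qt-3}(M_{w'(t+1)},M_{w'(t)})$, and $G_*\beta=0$.

We have shown that the Hurewicz map onto $H$ has its kernel contained in that of $G_*$. This gives $\overline G$, and the homotopies $G\circ\pi\simeq G$ show that it is invariant.

It remains to treat $p=3$ and $i=0$, with $t\geq2$. For $t\geq3$ we have $w'(t)=w'(t+1)=3$, and the group in \eqref{eq:obstruction} is zero. For $t=2$ we have $w'(2)=1$, and $G$ maps $(D_2,D_1)$ to $(M_2,M_1)$. It is enough to show that $G_*\delta=0$ in $\Pi(M_2,M_1)$. The index of $S_3\wr S_2$ in $S_6$ is prime to $3$. So $H_*(M_2;\bbF_3)$ is a quotient of the graded symmetric square of $H_*(M_1;\bbF_3)$, in which the class of degree three has square zero. Together with Nakaoka's injectivity, this shows that $(M_2,M_1)$ is $6$-connected. As $M_1$ is $2$-connected, excision and the Hurewicz map give
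$$
  \Pi(M_2,M_1)\,\cong\,\pi_8(M_2/M_1;\bbZ/3)\,\cong\, H_8(M_2,M_1;\bbF_3).
$$
In homology, $\sum a_\bt G_*[\bt]$ is again a sum over free orbits of equal terms, since no tuple with $|\bt|=2$ is constant. This completes the proof of \eqref{eq:obstruction}.
\end{proof}

\subsection{Stunted lens spaces}
Let $L^d$ be the $d$-skeleton of the infinite lens space $B\bbZ/p$, and let $\eta$ be its canonical complex line bundle. Evaluation of characters at a generator gives
\begin{equation}\label{eq:lens}
  \tK^0(L^{2r})\,\cong\,\tK^0(L^{2r+1})\,\cong\,\mathfrak p/\mathfrak p^{r+1},\qquad\mathfrak p=(\zeta-1)\subset\bbZ[\zeta],
\end{equation}
see \cite[Sec.~2.7]{AtK}. Recall that $\mathfrak p^{p-1}=(p)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} (1)]
Let $1\leq a\leq\min\{\nu_p(m_k),b_p(n)\}$. Then $4k=qt$ with $t$ divisible by $p^{a-1}$. In particular, $t\geq3^{a-1}\geq2a-1$. Put $i=t-a$.

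Every $j>n/p$ satisfies $j-\nu_p(j)>a$, so $w_i(t)\leq n/p$. Since $w_i(i)=0$, Theorem \ref{thm:compress} yields a map
$$
  f\colon B_t/B_i\longrightarrow M_{\lfloor n/p\rfloor}\longrightarrow X_n,
$$
and $z=f^*x$ pulls back to $p^ix$ on $B_t$.

For any $s$, the reduced integral cohomology of $B_s$ has order $p^s$ and lies in even degrees. So $\tK^0(B_s)$ has order $p^s$, and $\tK^1(B_s)=0$. The class $x$ generates $\tK^0(B_s)$, since its restriction to $L^{qs}$ is the element $-p$ of \eqref{eq:lens}, which has order $p^s$. Hence $\tK^0(B_t/B_s)$ is the subgroup of $\tK^0(B_t)$ generated by $p^sx$, for $s\leq t$. It follows that $z$ has order $p^a$, and that $p^{a-1}z$ is pulled back from a generator of $\tK^0(B_t/B_{t-1})=\tK^0(P^{4k})$.

Let $r=(p-1)(a-1)$. The manifold $L^{2r+1}$ has stable tangent bundle $(r+1)\eta$. The bundle $2k\eta$ over it is stably trivial, by \eqref{eq:lens} and because $p^{a-1}$ divides $k$. So $(2k-r-1)\eta$ is a stable normal bundle. Its Thom space is $L^{4k-1}/L^{q(i+1)-3}$, and the Pontryagin--Thom collapse is a stable map from $\bbS^{4k-1}$ to this space, of degree one on the top cell; compare \cite{AtT}. Compose it with a cellular approximation of $B\bbZ/p\to B$, which is onto in mod $p$ homology. We obtain a stable map
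$$
  \gamma\colon\bbS^{4k-1}\longrightarrow B_t/B_i
$$
whose projection to $P^{4k}$ generates $\pi^s_{4k-1}(P^{4k})$. Therefore $e_\bbC(p^{a-1}z,\gamma)\neq0$, and $e_\bbC(z,\gamma)$ has order $p^a$.

Finally, $B_t/B_i$ is $(q(i+1)-2)$-connected, and $t\geq2a-1$ gives
$$
  4k-1\,=\,qt-1\,\leq\,2q(i+1)-3 .
$$
By the Freudenthal theorem, $\gamma$ is represented by a map of spaces. The element $f\circ\gamma\in\pi_{4k-1}(X_n)$ and Proposition \ref{prop:e} show that $p^a$ divides $o(n,k)$.
\end{proof}

\begin{Rem}
For $n\geq6$, one can also use the homology tower of $BS_n$ in the sense of \cite[Sec.~5.1]{EG}. This replaces $\pi_{4k-1}(X_n)$ by $\pi_{4k-1}(BA_n^+)$ in Proposition \ref{prop:e}. The $2$-part of the order does not change. For odd $p$, the inclusions $S_{n-2}\subset A_n\subset S_n$ place its $p$-part between those of $o(n-2,k)$ and $o(n,k)$. So Theorem \ref{thm:main} (1) also holds for that tower whenever $n\not\equiv0,1\pmod p$.
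\end{Rem}

\section{The prime two}\label{sec:two}
The argument of the last section does not apply to the mod $2$ Moore space, whose identity has order four. Instead, we move a stunted projective space down by $K$-theory equivalences until Lemma \ref{lem:stability} applies. Such equivalences are a familiar tool in the geometric dimension problem \cite{DGM,BDM}.

Let $\xi$ be the canonical real line bundle. By \cite[Sec.~7]{AdV}, the class $\xi-1$ generates
$$
  \tKO{}^0(\RP^{8t})\cong\tK^0(\RP^{8t})\cong\bbZ/2^{4t}\quad\text{and}\quad
  \tKO{}^0(\RP^{8t-2})\cong\tK^0(\RP^{8t-2})\cong\bbZ/2^{4t-1},
$$
and $\tK^1$ vanishes for these spaces. The Thom space of $(b+1)\xi$ over $\RP^{d-1}$ is $\RP^{b+d}/\RP^b$. As $8\xi$ is trivial over $\RP^7$, we have
$$
  \RP^{8i+d}/\RP^{8i}\,\cong\,\Sigma^{8i}\RP^d\qquad\text{for }d\leq8 .
$$

\begin{Prop}\label{prop:two}
If $r\geq1$ and $n\geq32r+16$, then $\nu_2(o(n,k))\geq\min\{\nu_2(m_k),4r\}$.
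\end{Prop}
\begin{proof}
Call the minimum $a$. After decreasing $r$, we may assume that $a>4r-4$. By Lemma \ref{lem:stability}, we may also assume that $4k-1>16r+8$. Put
$$
  Z_i\,=\,\RP^{8(i+r)}/\RP^{8i}.
$$
The stable identity map of $\RP^8$ has order $16$ \cite[Cor.~3 to Thm.~4.3]{Tod}. By Lemma \ref{lem:deform}, the stable self-map $16$ of $\RP^\infty$ is homotopic to one that sends each $\RP^{8t}$ into $\RP^{8t-8}$. This induces stable maps
$$
  \cdots\longrightarrow Z_2\longrightarrow Z_1\longrightarrow Z_0\longrightarrow\bbS^0,
$$
where the last one is adjoint to $\RP^{8r}\subset BS_2\to Q_0\bbS^0$. Let $z\in\tKO{}^0(Z_i)$ be the pull-back of the unit. Its image in the real or complex $K$-theory of $\RP^{8(i+r)}$ is $16^i(\xi-1)$, of order $16^r$. The Atiyah--Hirzebruch spectral sequence bounds the orders of $\tKO{}^0(Z_i)$ and $\tK^0(Z_i)$ by $16^r$. So $z$ generates both groups.

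We claim that there are an index $i\geq r+1$, with $4k\leq8(i+r)$, and a stable map $\gamma\colon\bbS^{4k-1}\to Z_i$, such that $e_\bbR(z,\gamma)$ has order $2^a$. This implies the proposition. Indeed, $Z_h$ is $8h$-connected, so the Freudenthal theorem realizes $\gamma$, and the maps $Z_{h+1}\to Z_h$ with $h\geq r+1$, as maps of spaces. The complex $Z_{r+1}$ has dimension $16r+8\leq n/2$, so its map to $Q_0\bbS^0$ lifts to $X_n$. The composite
$$
  \bbS^{4k-1}\longrightarrow Z_i\longrightarrow Z_{r+1}\longrightarrow X_n
$$
then has $e$-invariant of order $2^a$.

Let $k$ be odd. Then $a=3$ and $r=1$, and we write $4k-1=8i+3$, with $i\geq3$. By the Kahn--Priddy theorem \cite{KP}, the map $Z_0=\RP^8\to\bbS^0$ hits the $2$-primary part of $\pi_3(\bbS^0)$. So there is $\gamma_0\in\pi_3^s(\RP^8)$ for which $e_\bbR(\xi-1,\gamma_0)$ has order $8$. Since $Z_i=\Sigma^{8i}\RP^8$, Bott periodicity shows that $\gamma=\Sigma^{8i}\gamma_0$ has the required property.

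Let $k$ be even, write $4k=8t$, and put $i=t-r\geq r+1$. Note that $2^{a-1}$ divides $8t$. Consider the virtual bundle $V=-8t(\xi-1)$ over $L=\RP^{8r-2}$. By Atiyah duality \cite{AtT}, the Thom spectrum $L^V$ is dual to $\Sigma^{1-8t}(\RP^{8t-1}/\RP^{8i})$. A map $c\colon L^V\to\bbS^0$ thus gives a stable map $\gamma\colon\bbS^{8t-1}\to Z_i$. The $K$-theory Hurewicz class of $\gamma$ is the image of $c^*1$ under
$$
  \tK^0(L^V)\,\cong\,\tK_{8t-1}(\RP^{8t-1}/\RP^{8i})\longrightarrow\tK_{8t-1}(Z_i)\,\cong\,\bbZ/16^r .
$$
The class $z$ generates the Pontryagin dual $\tK^{-1}(Z_i;\bbQ/\bbZ)$ of the last group. So $e_\bbR(z,\gamma)=e_\bbC(z,\gamma)$ has the same order as the Hurewicz class. Any class $u\in\tK^0(L^V)$ of degree one on the bottom cell maps to a generator, since its image in $\tK_{8t-1}(\RP^{8t}/\RP^{8t-2})=\bbZ/2$ is non-zero.

If $r=1$, then $a=4$ and $V=0$, and we take $c$ of degree one on the bottom cell. If $r\geq2$, then $a\geq5$. As $a-1\geq4r-4$, the class $V$ vanishes on $\RP^{8r-8}$. So it comes from a class $V'$ on
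$$
  L'\,=\,L/\RP^{8r-8}\,=\,\Sigma^{8r-8}\RP^6 .
$$
Counting orders shows that $\tKO{}^0(L')=\bbZ/8$ injects into $\tKO{}^0(L)=\bbZ/2^{4r-1}$. Hence $2^{4r-a}V'=0$. The Thom spectrum of $V'$ is the cofibre of $J(V')\colon\Sigma^{-1}L'\to\bbS^0$, and $J$ is additive because $L'$ is a double suspension. So this Thom spectrum admits a map to $\bbS^0$ of degree $2^{4r-a}$ on the bottom cell. Let $c$ be its pull-back to $L^V$. Since $\tK^0(L')=\bbZ/8$ and $\tK^1(L')=0$, we have
$$
  c^*1\,=\,2^{4r-a}u+u',
$$
where $u$ has degree one on the bottom cell and $8u'=0$. As $a>3$, the image of this class in $\bbZ/16^r$ has order $2^a$. This proves the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main} (3) and of Corollary \ref{cor:main}]
For $n<48$ the bound says nothing. Otherwise, apply Proposition \ref{prop:two} with $r=\lfloor(n-16)/32\rfloor$, for which $4r\geq\lfloor n/8\rfloor-5$. This completes the proof of the theorem.

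The inequality $b_p(n)\geq\nu_p(m_k)$ holds if and only if $pj\leq n$ for all $j\geq1$ with $j-\nu_p(j)\leq\nu_p(m_k)$. So part (1) gives the first statement of the corollary. For $n\geq8\nu_2(k)+64$, we have $\lfloor n/8\rfloor-5\geq\nu_2(m_k)$, and the $2$-parts of $o(n,k)$ and $m_k$ agree. In this range $b_2(n)\geq n/4-1\geq\nu_2(m_k)$, because $\nu_2(j)\leq j/2$. The remaining statements follow.
\end{proof}

\begin{thebibliography}{DGM81}
\bibitem[Ada62]{AdV} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75} (1962), 603--632.
\bibitem[Ada65]{AdII} J.~F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.
\bibitem[Ada66]{AdIV} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.
\bibitem[Ati61]{AtT} M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.
\bibitem[Ati67]{AtK} M.~F. Atiyah, \emph{$K$-theory}, Benjamin, 1967.
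\bibitem[Bar60]{Bar} M.~G. Barratt, \emph{Spaces of finite characteristic}, Quart. J. Math. Oxford (2) \textbf{11} (1960), 124--136.
\bibitem[BP72]{BP} M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. \textbf{47} (1972), 1--14.
\bibitem[BDM06]{BDM} M.~Bendersky, D.~M. Davis and M.~Mahowald, \emph{Stable geometric dimension of vector bundles over even-dimensional real projective spaces}, Trans. Amer. Math. Soc. \textbf{358} (2006).
\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem[CL98]{CL} F.~R. Cohen and R.~Levi, \emph{On the homotopy theory of $p$-completed classifying spaces}, Proc. Sympos. Pure Math. 63, Amer. Math. Soc., 1998.
\bibitem[DGM81]{DGM} D.~M. Davis, S.~Gitler and M.~Mahowald, \emph{The stable geometric dimension of vector bundles over real projective spaces}, Trans. Amer. Math. Soc. \textbf{268} (1981), 39--61.
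\bibitem[EG17]{EG} N.~Epa and N.~Ganter, \emph{Platonic and alternating 2-groups}, Higher Structures \textbf{1} (2017), 122--146. Statements and numbering are quoted from arXiv:1605.09192.
\bibitem[Hat02]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem[Hau78]{Hau} J.-C. Hausmann, \emph{Manifolds with a given homology and fundamental group}, Comment. Math. Helv. \textbf{53} (1978), 113--134.
\bibitem[JFT17]{JFT} T.~Johnson-Freyd and D.~Treumann, \emph{$H^4(Co_0;\mathbf Z)=\mathbf Z/24$}, arXiv:1707.07587.
\bibitem[KP72]{KP} D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.
\bibitem[Nak60]{Nak} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. (2) \textbf{71} (1960), 16--42.
\bibitem[Nei10]{Nei} J.~Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.
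\bibitem[SSS09]{SSS} H.~Sati, U.~Schreiber and J.~Stasheff, \emph{Fivebrane structures}, Rev. Math. Phys. \textbf{21} (2009), 1197--1240.
\bibitem[Tod63]{Tod} H.~Toda, \emph{Order of the identity class of a suspension space}, Ann. of Math. (2) \textbf{78} (1963), 300--325.
\end{thebibliography}
\end{document}
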